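# A single permanent attains the Lee-Huang-Yang energy of the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permanent state of $N$ bosons is the symmetrized product of $N$ single-particle orbitals, which need not be orthogonal. Calculations with up to twelve particles indicate that one such state can approximate the ground state of the Bose-Hubbard model at unit filling. We prove that, for the energy at weak coupling $g$, this persists in the thermodynamic limit in dimensions $d=1,2,3$. We give an explicit orbital whose translates form a permanent state with an energy error per site of $o(g^{1+d/2})$. One configuration thus recovers asymptotically all of the correlation energy, including the Lee-Huang-Yang term. The same state has Bogoliubov's condensate depletion for $d=2,3$, and no condensate for $d=1$. The proofs rest on the fact that its Husimi function is the Gibbs weight of a reflection positive classical ferromagnet.

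## I. Introduction

For fermions, the correlation energy is the part of the ground state energy that a single Slater determinant misses. For bosons, it is usually measured from the Gross-Pitaevskii state, in which all particles share one orbital. The closer analogue of a determinant, however, is the permanent state

$$|\Phi\rangle=\prod_{i=1}^N a^\dagger_{\phi_i}|vac\rangle ,\tag{1}$$

with arbitrary orbitals $\phi_i$. One can ask how much of the correlation energy this larger class contains.

After early work on trapped few-boson systems [1,2], Zhang, Song and Liu [3] studied the one-dimensional Bose-Hubbard model at unit filling. They found numerically that translates of one Lorentz-type orbital give the ground state energy to a few percent, with an overlap of about 0.96 for twelve particles. They also asked whether such states can model the condensation transition, and how this depends on dimension. Que *et al.* [4] later refined the method by symmetry adaptation. They reported that $N=12$ remained the largest size treated, because of the cost of computing permanents. To our knowledge, no error bound for large systems has been available.

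In this paper we prove such a bound. Let $g$ be the on-site repulsion and $V=N$ the number of sites. For an explicit orbital and small $g$, the variational and exact energies satisfy

$$0\le\limsup_{V\to\infty}\frac{E_{var}-E_{gs}}{V}\le C g^{1+d/2+1/110},\qquad d=1,2,3.\tag{2}$$

The order $g^{1+d/2}$ is that of the Lieb-Liniger correction [5] for $d=1$, and of the Lee-Huang-Yang correction [6] for $d=3$.

The value of the energy at this order is the one predicted by Bogoliubov [7]. It has been established in several continuum regimes [8–10]; for the dilute lattice gas, see [11]. The trial states in those works contain explicit pair correlations, as do the symmetrized products of two-particle states in [12]. What is new here is that a product of *single-particle* orbitals suffices.

We evaluate the permanents through their Gaussian integral representation, which was applied to spatial random permutations by Fyodorov and Muirhead [13]. Klippel, Taggi and Wu [14] recently proved criteria for the presence and absence of long-range order in such permutation models, using reflection positivity in a spin representation. Our main observation is that the orbital required by the Bose-Hubbard energy makes the Gaussian integral itself reflection positive. This yields an expansion of the energy with errors uniform in the volume.

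The paper is organized as follows. Section II introduces the orbital and the associated ferromagnet. Section III computes the variational energy and proves (2). Section IV treats condensation, and Sec. V lists open problems. The lower bound on $E_{gs}$ is derived in the Appendix.

## II. Permanent wave functions

We work on $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, $d\le3$ and $N=V=L^d$. The Hamiltonian is

$$H=T+\frac g2\sum_x a_x^{\dagger2}a_x^2,\qquad T=\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y).\tag{3}$$

It differs from the Hamiltonian of [3] by the constant $2dN$. The one-particle matrix of $T$ is denoted by $\varepsilon$, with eigenvalues $\varepsilon_k=\sum_i(2-2\cos k_i)$.

We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $g$ and $L$, and $X\asymp Y$ if this holds in both directions. Unless stated otherwise, $g$ is small and $L\ge1/g$.

### A. The orbital

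Define

$$\alpha(t)=1+t-\sqrt{t^2+2t},\qquad \alpha_k=\alpha(\varepsilon_k/g).\tag{4}$$

This is the ratio $|v_k/u_k|$ of Bogoliubov's coefficients. It satisfies

$$\alpha+\alpha^{-1}=2+2t,\qquad \alpha\asymp\frac1{1+t},\qquad \frac{\alpha}{1-\alpha}\le\min(t^{-1},t^{-1/2}).\tag{5}$$

Throughout the paper, $\Phi$ is the state (1) built from the $V$ translates of

$$\phi(x)=\frac1V\sum_k\sqrt{\alpha_k}\,e^{ik\cdot x}.\tag{6}$$

The following formal argument motivates this choice and is not used in the proofs. Since $\alpha_0=1$, each factor in (1) is proportional to $a^\dagger_{k=0}(1+\xi_x)$ with $\sum_x\xi_x=0$. Hence $\prod_x(1+\xi_x)\approx\exp(-\frac12\sum_x\xi_x^2)$. If $a^\dagger_{k=0}$ is replaced by $\sqrt N$, this becomes Bogoliubov's pair factor $\exp(-\frac12\sum_{k\neq0}\alpha_ka_k^\dagger a_{-k}^\dagger)$.

We set

$$B_{xy}=\phi(x-y),\qquad A=B^2,\qquad J=A^{-1}-1,\qquad S=2(2+J)^{-1}=2A(1+A)^{-1}.$$

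Thus $A$ is the overlap matrix, with eigenvalues $\alpha_k$, and $\langle\Phi|\Phi\rangle=\operatorname{per}A$. The small parameter is

$$\eta=A_{xx}=\frac1V\sum_k\alpha_k\asymp\begin{cases}\sqrt g,&d=1,\\ g\ln(1/g),&d=2,\\ g,&d=3.\end{cases}\tag{7}$$

Its limit as $L\to\infty$ is denoted by $\eta_\infty$. Since $A$ is positive definite, $|A_{xy}|\le\eta$.

### B. Basic formulae

In the Bargmann representation, $a_x^\dagger=z_x$ and $a_x=\partial/\partial z_x$, and scalar products carry the weight $e^{-|z|^2}$. Our state is $\Phi=\prod_xw_x$, with $w=Bz$. Its Husimi function $|\Phi|^2e^{-|z|^2}$ defines the probability measure

$$\frac1Z\exp\Big[-(w,Jw)-\sum_xU_x\Big]\prod_xd^2w_x,\qquad U_x=|w_x|^2-1-\ln|w_x|^2\ge0.\tag{8}$$

We write $\mathbb E$ and $\|\cdot\|_p$ for averages and norms in this measure, and $\langle\cdot\rangle$ for normalized quantum expectation values. The measure is invariant under translations and under complex conjugation.

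Put $u_x=1/w_x$ and $r_x=|w_x|^2-1$. Differentiation gives

$$a_x\Phi=(Bu)_x\Phi,\qquad a_x^2\Phi=\sum_{y\ne y'}B_{xy}B_{xy'}u_yu_{y'}\Phi .\tag{9}$$

Let $\Gamma_{xy}=\langle a_x^\dagger a_y\rangle$. This is a real symmetric, translation invariant matrix, and its eigenvalues are the occupation numbers $n_k$. From (9) and $a^\dagger=B^{-1}w$,

$$\mathbb E\,\bar u_xu_y=(A^{-1}\Gamma)_{xy},\qquad \mathbb E\,\bar w_xw_y=(A\Gamma+A)_{xy},\qquad \mathbb E\,w_xu_y=\Gamma_{xy}.\tag{10}$$

By (5), $A+A^{-1}-2=2\varepsilon/g$. Since $u_x-\bar w_x=-u_xr_x$, we obtain the exact identity

$$\mathbb E\,[\bar u_xu_y\,r_xr_y]=\Big(A+\frac2g\varepsilon\Gamma\Big)_{xy}.\tag{11}$$

Finally, the logarithmic derivative of the density (8) with respect to $w_y$ is $u_y-(A^{-1}\bar w)_y$. Integrating by parts and multiplying by $A$ gives, for any polynomial $F$ in $w$ and $\bar w$,

$$\mathbb E\,[(\bar w-Au)_xF]=\sum_yA_{xy}\,\mathbb E\,\partial_yF,\qquad\partial_y=\partial/\partial w_y.\tag{12}$$

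### C. Three propositions

The first proposition brings the standard tools for classical ferromagnets to bear on (8).

**Proposition 1.** *Let $g>0$ and even $L\geq4$ be arbitrary. Then $J_{xy}\le0$ for $x\ne y$, and the matrices $A$, $B$, $S$ are stochastic. For nonnegative functions $f_x$,*

$$\mathbb E\prod_xf_x(w_x)\le\prod_x\Big(\mathbb E\prod_yf_x(w_y)\Big)^{1/V}.\tag{13}$$

*For $f\in\mathbb C^\Lambda$ with $\sum_xf_x=0$,*

$$\mathbb E\,e^{\operatorname{Re}(f,w)}\le e^{(f,J^{-1}f)/4}.\tag{14}$$

*In particular, $n_k\le1/J_k=\alpha_k/(1-\alpha_k)$ for $k\ne0$.*

*Proof.* The eigenvalues of $J$ are $J_k=t+\sqrt{t^2+2t}$ with $t=\varepsilon_k/g$. Stieltjes inversion gives

$$t+\sqrt{t^2+2t}=2t+\frac1\pi\int_0^2\Big(1-\frac s{t+s}\Big)\sqrt{\frac{2-s}s}\,ds .$$

Off the diagonal, $-J$ is therefore a positive combination of the nearest-neighbor matrix and the resolvents $G=(\varepsilon+sg)^{-1}$. All of these have nonnegative entries. The rows of $J$ sum to zero, so $e^{-sJ}$ is stochastic. The matrices $A=(1+J)^{-1}$, $B=(1+J)^{-1/2}$ and $S$ are averages of $e^{-sJ}$ over $s$, and so are stochastic too.

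Let $\theta$ be a reflection in a pair of planes midway between sites, and let $\Lambda_+$ be one half of the torus. Let $\varepsilon_+$ be the Laplacian of $\Lambda_+$ with the crossing bonds removed. Let $P\ge0$ be the diagonal matrix counting the crossing bonds at each site. Separating even and odd functions gives

$$(G_{x,\theta y})_{x,y\in\Lambda_+}=\tfrac12\big[(\varepsilon_++sg)^{-1}-(\varepsilon_++2P+sg)^{-1}\big]\ge0 .$$

The corresponding block of the nearest-neighbor matrix is $P$. Hence $(-J_{x,\theta y})_{x,y\in\Lambda_+}$ is positive semidefinite.

For a translation and reflection invariant pair interaction with this property, and any single-site weight, two standard results hold [15,16]. One is the chessboard estimate (13). The other is Gaussian domination: replacing $(w,Jw)$ by $(w+h,J(w+h))$ does not increase $Z$. Unbounded spins are covered by restricting them to a disc and using monotone convergence.

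Taking $f=-2Jh$ gives (14). Its second-order expansion gives $\mathbb E|\hat w_k|^2\le1/J_k$ for the orthonormal Fourier modes. By (10), the left side equals $\alpha_k(n_k+1)$, and the last claim follows. ∎

The case $d=1$ requires one convention. Let $\omega(x)=1+\ln(1+\sqrt g|x|)$ for $d=1$, and $\omega=1$ for $d=2,3$. Each of the stochastic matrices $p_{xy}=A_{xy}$, $B_{xy}$, $S_{xy}$ and $(B_{xy})^2/\eta$ satisfies

$$\sum_yp_{xy}\,\omega(x-y)^m\le C_m\qquad\text{for every }m.\tag{15}$$

To prove this, it suffices to show that for $d=1$ the mass at distances of at least $R$ is $\lesssim1/(R\sqrt g)$.

For the first three matrices, $1-\hat p(k)\lesssim|k|/\sqrt g$. Average this over $k=2\pi j/L$ with $1\le j\le\lceil L/R\rceil$. The average of $\cos kx$ is at most $1/2$ for $|x|\ge R$, which gives the tail bound. For the fourth matrix, $\sqrt{\alpha_k}$ has total variation at most 2. Summation by parts then gives $|\phi(x)|\le1/(2|x|)$, which is enough.

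Below, an estimate involving several sites may contain a fixed power of $\omega$ of their separations. *We suppress these factors.* The function $\omega$ is subadditive, and for $d=1$ the sites are always summed against the four matrices above. By (15), the factors therefore drop out of the final results.

The second proposition says that the spins are locally aligned and close to the unit circle. It also lets us replace the singular variable $u_x$ by the polynomial

$$\tilde u_x=\bar w_x(1-r_x+r_x^2-r_x^3)=u_x(1-r_x^4).$$

**Proposition 2.** *For every fixed $p<\infty$,*

$$\|w_x-w_y\|_p\lesssim\sqrt\eta,\qquad\|r_x\|_p\lesssim\sqrt\eta .\tag{16}$$

*Moreover, $\|u_x\|_{5/2}\lesssim1$, and $\|u_xu_y\|_{5/2}\lesssim1$ for $x\neq y$. Consequently,*

$$\|u_x-\tilde u_x\|_2\lesssim\eta^2,\qquad\|u_xu_y-\tilde u_x\tilde u_y\|_2\lesssim\eta^2\quad(x\ne y).\tag{17}$$

*Proof.* By (14), $w_x-w_y$ is sub-Gaussian. By (5), its variance parameter is at most a constant times

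$$\frac1V\sum_{k\ne0}\frac{|1-e^{ik\cdot(x-y)}|^2}{J_k}\lesssim\eta\,\omega(x-y).$$

This proves the first bound.

For the second, note that $Z=(\pi e)^V\det A\,\operatorname{per}A$. Projecting $\Phi$ onto the zero-momentum condensate gives $\operatorname{per}A\ge V!/V^V\ge e^{-V}$, an inequality due to Marcus and Newman [17]. Hence $Z\ge\pi^V\det A$.

Now replace every $U_x$ in the partition function by $U_x/2$. For an upper bound, drop these terms at all sites but one. Integration over the constant mode gives a factor $CV$, and the remaining integrals are Gaussian. Therefore

$$\mathbb E\,e^{\frac12\sum_xU_x}\le CV\prod_{k\ne0}\frac1{\alpha_kJ_k}=CV\prod_{k\ne0}\frac1{1-\alpha_k}\le e^{C\eta V}.$$

In the last step we used $\ln V\lesssim\eta V$. We also used that $-\ln(1-\alpha)$ is $\lesssim\alpha$ for $t\ge1$, and $\lesssim1+\ln(1/t)$ for $t\le1$.

By Jensen's inequality, $\mathbb E\,e^{\lambda\sum_xU_x}\le e^{2C\lambda\eta V}$ for $0\le\lambda\le1/2$. Apply (13) to the functions $e^{\lambda_yU_y}$, with $\lambda_y=A_{xy}/(2\eta)\le1/2$. Since $\sum_y\lambda_y=1/(2\eta)$, we get

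$$\mathbb E\,e^{(AU)_x/(2\eta)}\le e^C .$$

The elementary inequality $(|w_y|-1)^2\le U_y$ gives

$$\big||w_x|-1\big|\le\sqrt{(AU)_x}+\sum_yA_{xy}|w_x-w_y|.$$

Both terms have $L^p$ norm $\lesssim\sqrt\eta$, and (16) follows.

For the negative moments, $\mathbb E\prod_y|u_y|^3$ equals the average of $\prod_y|w_y|^{-1}$ in the Gaussian measure with covariance $A$, divided by $\operatorname{per}A$. In that Gaussian measure, each conditional variance is at least $1/(A^{-1})_{yy}\gtrsim g$. A complex Gaussian of variance $\sigma^2$ and any mean has inverse first moment at most $\sqrt\pi/\sigma$. Successive conditioning thus gives $\mathbb E\prod_y|u_y|^3\le(C/\sqrt g)^V$.

By (13), $\|u_x\|_3$ and $\|u_xu_y\|_3$ are then bounded by fixed powers of $1/g$. On the other hand, (16) shows that the probability of $|r_x|>1/2$ is smaller than any power of $g$. Outside this event, $|u_x|\le\sqrt2$. Hölder's inequality gives the $L^{5/2}$ bounds. Applying it once more, with $\|r_x^4\|_p\lesssim\eta^2$, gives (17). ∎

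These norm bounds would leave an energy error $g\eta^{3/2}$, which for $d=3$ is as large as the Lee-Huang-Yang term. Fortunately, mean values are smaller than norms.

Call a polynomial $F$ in $w_{x_1},\dots,w_{x_m}$ and their conjugates *invariant* if a common phase rotation leaves it unchanged. Put

$$\delta=\sum_i\big(|r_{x_i}|+|w_{x_i}-w_{x_1}|\big).$$

We say that an invariant $F$ has *order* $j$ if $F=O(\delta^j)$ as $\delta\to0$. Then $|F|\lesssim\delta^j(1+\delta)^C$ everywhere, so $\|F\|_p\lesssim\eta^{j/2}$ by (16). The constants depend on the polynomial but not on the sites, which may coincide.

**Proposition 3.** *If $F$ has order 1, then $|\mathbb EF|\lesssim\eta$. If $F$ has order 3, then $|\mathbb EF|\lesssim\eta^2$. Furthermore,*

$$\mathbb E\,r_xr_y=S_{xy}+O(\eta^2).\tag{18}$$

*Proof.* Near $\delta=0$, an invariant polynomial is a smooth function of the variables $r_{x_i}$ and $\tau_i=\operatorname{Im}(\bar w_{x_1}w_{x_i})$. If it has order $j$, it equals a form of degree $j$ in these variables, plus a polynomial of order $j+1$. Monomials odd in $\tau$ have zero mean, by conjugation symmetry.

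The first claim thus reduces to $\mathbb Er_x=O(\eta)$. The second reduces to $\mathbb E[r_xG]=O(\eta^2)$, where $G$ is a quadratic monomial in $r$ and $\tau$.

Define $R_{xy}=2+r_x-r_y-2\operatorname{Re}(w_x\tilde u_y)$. It has order 2, because

$$2\operatorname{Re}(w_x\bar w_y)=2+r_x+r_y-|w_x-w_y|^2 .$$

By Proposition 2, up to an error $O(\eta^2)$ in $L^2$,

$$2\operatorname{Re}\big[w_x(\bar w-Au)_x\big]=\big((1+A)r\big)_x+\sum_yA_{xy}R_{xy}.$$

Apply (12) to $w_xG$, where $G$ is any real invariant polynomial. We get

$$\mathbb E\big[((1+A)r)_xG\big]=2\eta\,\mathbb EG+2\sum_yA_{xy}\,\mathbb E\operatorname{Re}(w_x\partial_yG)-\sum_yA_{xy}\,\mathbb E[R_{xy}G]+O(\eta^2).\tag{19}$$

We use this identity three times.

First take $G=1$. Translation invariance gives $\mathbb Er_x=O(\eta)$, which proves the first claim.

Next let $G$ have order 2. Then $\mathbb EG=O(\eta)$ and $\mathbb E[R_{xy}G]=O(\eta^2)$. In the middle sum only boundedly many $y$ contribute. Each has $A_{xy}\le\eta$, and $w_x\partial_yG$ has order 1, hence mean $O(\eta)$. The right side of (19) is therefore $O(\eta^2)$. Applying $(1+A)^{-1}=1-S/2$ proves the second claim.

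Finally take $G=r_y$. By the two claims just proved, the right side of (19) is $2A_{xy}+O(\eta^2)$. Applying $(1+A)^{-1}$ gives (18). ∎

## III. Bose-Hubbard model at unit filling

### A. The variational energy

We can now evaluate $E_{var}=\langle H\rangle$ without computing a permanent.

**Proposition 4.** *There are constants $g_0,C>0$ such that, for $0<g\le g_0$ and all even $L\ge1/g$,*

$$\Big|\frac{E_{var}}V-\frac g2(1-\eta)\Big|\le Cg\eta^2 .\tag{20}$$

*Proof.* In (11), replace $u$ by $\tilde u$, at a cost $O(\eta^2)$. The polynomial $(\bar{\tilde u}_x\tilde u_y-1)r_xr_y$ has order 3. Proposition 3 therefore gives

$$\frac2g(\varepsilon\Gamma)_{xy}=(S-A)_{xy}+O(\eta^2).\tag{21}$$

In particular, $2\langle T\rangle/(gV)=S_{xx}-\eta+O(\eta^2)$.

For the interaction, put

$$p=\sum_yB_{xy}\tilde u_y,\qquad q=\sum_y(B_{xy})^2\tilde u_y^2 .$$

By (9) and (17),

$$\langle a_x^{\dagger2}a_x^2\rangle=\mathbb E|p^2-q|^2+O(\eta^2),\qquad 1=\langle a_x^\dagger a_x\rangle=\mathbb E|p|^2+O(\eta^2).$$

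The polynomial $\operatorname{Re}(\bar{\tilde u}_y\tilde u_{y'})-1+(r_y+r_{y'})/2$ has order 2. So $|p|^2-1$ equals $-(Br)_x$ plus an average of polynomials of order 2. By Proposition 3,

$$\mathbb E|p|^4=1+2\,\mathbb E(|p|^2-1)+\mathbb E(|p|^2-1)^2=1+(BSB)_{xx}+O(\eta^2).$$

Next, $\bar p^2q/\eta$ is an average of the polynomials $\bar{\tilde u}_y\bar{\tilde u}_{y'}\tilde u_{y''}^2$, each of which is 1 plus a polynomial of order 1. Hence $\mathbb E\,\bar p^2q=\eta+O(\eta^2)$. Also $\mathbb E|q|^2=O(\eta^2)$. Since $BSB=AS$, we find

$$\langle a_x^{\dagger2}a_x^2\rangle=1-2\eta+(AS)_{xx}+O(\eta^2).$$

Adding the kinetic energy and using $S+AS=2A$ gives $2E_{var}/(gV)=1-\eta+O(\eta^2)$. ∎

The expression in (20) is Bogoliubov's energy, because

$$-\frac g2\alpha_k=\frac12\Big(\sqrt{\varepsilon_k^2+2g\varepsilon_k}-\varepsilon_k-g\Big).$$

The Gross-Pitaevskii state has energy $g/2$ per site in the thermodynamic limit, and misses this contribution entirely.

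### B. Comparison with the exact ground state

The main result is the following.

**Proposition 5.** *For $d=1,2,3$ and sufficiently small $g$, the bound (2) holds as $L\to\infty$ through even values. Every limit point of $E_{var}/V$ or of $E_{gs}/V$ equals, up to $o(g^{1+d/2})$,*

$$\begin{aligned}
&\frac g2-\frac{\sqrt2}{3\pi}\,g^{3/2},&&d=1,\\
&\frac g2-\frac{g^2}{16\pi}\Big(\ln\frac{64}g-\frac12\Big),&&d=2,\\
&\frac g2-\frac{g^2}4\int\frac{d^3k}{(2\pi)^3\varepsilon_k}+\frac{2\sqrt2}{15\pi^2}\,g^{5/2},&&d=3 .
\end{aligned}\tag{22}$$

*Proof.* The Appendix shows that

$$\liminf_{L\to\infty}\frac{E_{gs}}V\ge\frac g2(1-\eta_\infty)-Cg^{1+d/2+1/110}.\tag{23}$$

Together with (20), (7) and $E_{var}\ge E_{gs}$, this gives (2).

It remains to expand $\eta_\infty=\int\alpha_k\,d^dk/(2\pi)^d$. Subtract from the integrand $0$, $g/[2(\varepsilon_k+g)]$ or $g/(2\varepsilon_k)$, for $d=1,2,3$ respectively. After the substitution $k=\sqrt g\,q$, dominated convergence applies. The resulting integrals are

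$$\int_0^\infty\!\alpha(q^2)\,dq=\frac{2\sqrt2}3,\qquad\int_0^\infty\!\Big[\alpha(t)-\frac1{2(1+t)}\Big]dt=\frac{\ln2}2-\frac14,\qquad\int_0^\infty\!\Big[q^2\alpha(q^2)-\frac12\Big]dq=-\frac{8\sqrt2}{15}.$$

For $d=2$ we also use the square-lattice Green function,

$$\int\frac{d^2k}{(2\pi)^2(\varepsilon_k+g)}=\frac1{4\pi}\ln\frac{32}g+o(1).$$

This gives (22). ∎

For $d=3$, the last term of (22) is the Lee-Huang-Yang term $4\pi a\cdot\frac{128}{15\sqrt\pi}a^{3/2}$, with the leading-order scattering length $a=g/8\pi$. In each dimension,

$$\lim_{g\to0}\ \limsup_{L\to\infty}\ \frac{E_{var}-E_{gs}}{gV/2-E_{gs}}=0 .$$

The fraction of the correlation energy missed by a single permanent thus tends to zero.

At small $k$ we have $\sqrt{\alpha_k}\approx1-|k|/\sqrt{2g}$. The Fourier transform of a Lorentz function also has a cusp at $k=0$, while that of an exponential does not. This suggests why the Lorentz-type orbital performed better at weak coupling in [3].

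## IV. Condensation of the permanent state

We turn to the question of [3] about condensation. Here $g$ can be viewed simply as a parameter that sets the width of the orbital. For wide orbitals, we can determine the condensate fraction asymptotically.

**Proposition 6.** *For $d=2,3$, small $g$ and even $L\ge1/g$,*

$$1-\frac{n_0}V=\frac1V\sum_{k\ne0}\frac{\alpha_k^2}{1-\alpha_k^2}+O(g^{d/2+1/6}).\tag{24}$$

*Proof.* Write $t_k=\varepsilon_k/g$ and $n_k^B=\alpha_k^2/(1-\alpha_k^2)$. The eigenvalues of $S-A$ are $2t_kn_k^B$ for $k\ne0$, and zero for $k=0$.

For $0<\lambda<1$, the matrix $(\varepsilon/g+\lambda)^{-1}$ has nonnegative entries and row sums $1/\lambda$. Multiply (21) by it and take the trace. This gives

$$\frac1V\sum_{k\ne0}\frac{t_k}{t_k+\lambda}(n_k-n_k^B)=O(\eta^2/\lambda).$$

Both $n_k$ and $n_k^B$ are at most $1/J_k$, by Proposition 1. By (5), the complementary sum obeys

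$$\frac1V\sum_{k\ne0}\frac{\lambda\,|n_k-n_k^B|}{t_k+\lambda}\lesssim g^{d/2}\int_0^\infty\frac{\lambda\min(q^{-1},q^{-2})}{q^2+\lambda}\,q^{d-1}dq\lesssim g^{d/2}\sqrt\lambda .$$

Choosing $\lambda=g^{1/3}$ proves (24). ∎

As $L\to\infty$ and then $g\to0$, the depletion (24) is asymptotic to $g/8\pi$ for $d=2$. For $d=3$ it is asymptotic to $\frac8{3\sqrt\pi}(g/8\pi)^{3/2}$. These are Bogoliubov's values.

The condensate disappears if the orbitals are narrow, or if the lattice is one-dimensional. Part (a) of the next proposition is the criterion of Klippel, Taggi and Wu [14] in the present language. Part (b) uses Mermin's argument [18].

**Proposition 7.** *Let $g>0$ be arbitrary.*

*(a) If $\eta>1/2$, which holds for large $g$, then $n_k\le1/(2\eta-1)$ for all $k$.*

*(b) If $d=1$, then $n_0/V\to0$ as $L\to\infty$ through even values.*

*Proof.* (a) Let $\operatorname{per}(A;i|j)$ be the permanent of $A$ with row $i$ and column $j$ deleted. Then

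$$\Gamma_{xy}=\sum_{i,j}B_{xi}B_{yj}\frac{\operatorname{per}(A;i|j)}{\operatorname{per}A}\ge0,\qquad\text{so}\qquad n_k\le n_0=\sum_j\frac{\operatorname{per}(A;0|j)}{\operatorname{per}A}.$$

Each term of $\operatorname{per}(A;0|j)$ consists of a self-avoiding path from $j$ to $0$ and a permutation of the remaining sites. Paths with $m$ steps have total weight at most $(1-\eta)^m$. The permanent on the remaining sites is at most $\eta^{-m-1}\operatorname{per}A$. Summing over $m$ gives the bound.

(b) Let $X_k=\sum_xe^{ikx}\partial/\partial(\arg w_x)$ and $m_k=\mathbb E|\hat w_k|^2$. Integration by parts and $\mathbb E|w_x|^2\le2$ give

$$\mathbb E\big|X_k(w,Jw)\big|^2=\sum_{x\ne y}(-J_{xy})\,|e^{ikx}-e^{iky}|^2\,\mathbb E\operatorname{Re}(\bar w_xw_y)\le4VJ_k .$$

Also $X_k(\hat w_k\bar{\hat w}_0)=i(|\hat w_0|^2-|\hat w_k|^2)$. Another integration by parts and the Cauchy-Schwarz inequality yield

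$$(m_0-m_k)^2\le4VJ_k\,\mathbb E|\hat w_k\hat w_0|^2 .$$

Since $\Phi$ is homogeneous of degree $V$, we have $\sum_k\mathbb E|\hat w_k\hat w_0|^2\le\mathbb E|z|^4=2V(2V+1)$. Thus

$$\frac1V\sum_{k\ne0}\frac1{J_k}\Big(\frac{m_0-m_k}V\Big)^2\le24 .$$

Restrict the sum to $|k|>k_0>0$, where $m_k\le1/J_k$ is bounded, and let $L\to\infty$. Then let $k_0\to0$. Because $J_k\sim\sqrt{2/g}\,|k|$, the integral $\int dk/J_k$ diverges. Hence $m_0/V=(n_0+1)/V\to0$. ∎

Tuning the width of the orbital (6) therefore produces a condensation transition for $d=2,3$, but not for $d=1$. The qualitative existence of both phases is closely related to the results of [14]. The new information is the depletion formula (24), and the absence of order in the borderline case $d=1$.

## V. Conclusions and open problems

We have shown that one permanent state, specified by one explicit orbital, gives the weak-coupling energy of the Bose-Hubbard model at unit filling through the Lee-Huang-Yang order. This holds in the thermodynamic limit in one, two and three dimensions. The necessary pair correlations arise solely from symmetrizing non-orthogonal orbitals.

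The results have limits. They do not bound the overlap with the exact ground state, and they do not give the energy error at intermediate coupling. Propositions 6 and 7 concern the permanent state, not the exact ground state.

Three problems remain open. First, the exponent $1/110$ comes only from the lower bound, and we expect that the right side of (2) can be replaced by $Cg\eta_\infty^2$. Second, at non-integer filling the orbitals cannot be distributed evenly over the sites, and our use of reflection positivity fails. Third, we do not know whether the condensed and uncondensed regimes of Sec. IV are separated by a single critical width.

## Appendix: Lower bound on the exact energy

We prove (23). The strategy is standard: localize to boxes, bound the number of excited particles, and complete Bogoliubov's square [9–11,19,20]. We give the details because we need the lattice model at fixed filling. In this appendix $\eta$ stands for $\eta_\infty$.

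**1. An operator inequality.** Consider $n\ge1$ particles in a cube with $M=\ell^d$ sites, keeping only the internal bonds. The matrix $\varepsilon$ now has momenta $k\in(\pi/\ell)\{0,\dots,\ell-1\}^d$. Its gap is at least $4/\ell^2$, and its normalized eigenvectors are bounded by $(2^d/M)^{1/2}$. Put $\varrho=n/M$ and

$$\beta=\frac1M\sum_xa_x,\qquad c_x=a_x-\beta,\qquad b_x=\beta^\dagger c_x,\qquad\rho_x=c_x^\dagger c_x,$$

$$n_+=\sum_x\rho_x,\qquad W=\sum_xc_x^{\dagger2}c_x^2,\qquad W_3=2\sum_x(\rho_xb_x+\text{h.c.}).$$

Using $\sum_xc_x=0$ and $M\beta^\dagger\beta=n-n_+$, we find

$$\sum_xa_x^{\dagger2}a_x^2=\frac{n(n-1)+(2n+1)n_+-3n_+^2}M+\sum_x(b_x^2+\text{h.c.})+W_3+W.\tag{A1}$$

Let $\lambda\in\{1,2\}$, and let $\gamma$ satisfy $\lambda\varepsilon/g>\gamma$ on the nonconstant modes. On those modes define

$$D=\alpha\Big(\frac{\lambda\varepsilon/g-\gamma}{2\varrho}\Big),\qquad Q=D^{-1/2}b+D^{1/2}b^\dagger ,$$

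with $D=0$ on constants.

We have $\beta^\dagger\beta\le\varrho$ on $n$-particle states, and $\beta\beta^\dagger\le\varrho$ on $(n-1)$-particle states. Therefore

$$\sum_xQ_x^\dagger Q_x\le\varrho\,c^\dagger(D^{-1}+D)c+\varrho\operatorname{Tr}D+\sum_x(b_x^2+\text{h.c.}).$$

Combining this with (5) and (A1) gives

$$\frac\lambda gT+\sum_xa_x^{\dagger2}a_x^2\ge\frac{n(n-1)}M-\varrho\operatorname{Tr}D+\sum_xQ_x^\dagger Q_x+\gamma n_+-\frac{3n_+^2}M+W_3+W.\tag{A2}$$

**2. A priori bounds.** Set

$$\ell_0=\lfloor g^{-1/2}/5\rfloor,\qquad K=\lceil g^{-1/108}\rceil,\qquad\ell=K\ell_0 .$$

Consider a cube of side $\ell$ with density $1/2\le\varrho\le3$. Let $\mathcal H=2T/g+\sum_xa_x^{\dagger2}a_x^2$ on this cube. Keep half of its kinetic energy. From the other half, remove the bonds between subcubes of side $\ell_0$.

In a subcube of density $0<\varrho'\le7$, use (A2) with $\lambda=1$ and $\gamma=7\varrho'$. This is allowed because the gap of $\varepsilon/g$ is at least 100. Completing a square gives

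$$W_3+W=\sum_x(c_x^2+2\beta c_x)^\dagger(c_x^2+2\beta c_x)-4\beta^\dagger\beta\,n_+\ge-4\varrho'n_+ .$$

Also $3n_+^2/\ell_0^d\le3\varrho'n_+$, so the last four terms of (A2) have a nonnegative sum. Moreover, $\operatorname{Tr}D\lesssim g\sum_{k\neq0}\varepsilon_k^{-1}\lesssim\eta\ell_0^d$ and $\eta\ell_0^d\gtrsim1$. The subcube energy is thus at least

$$\ell_0^d(\varrho'^2-C\eta)\ge\ell_0^d(2\varrho\varrho'-\varrho^2-C\eta).$$

The last bound is trivial for $\varrho'=0$. For $\varrho'>7$ it follows from $\sum_xa_x^{\dagger2}a_x^2\ge\ell_0^d(\varrho'^2-\varrho')$.

Summing over the subcubes and using the gap of the large cube, we obtain

$$\mathcal H\ge M\varrho^2-C\eta M+K^{-2}n_+ .\tag{A3}$$

Let $\psi$ be the normalized ground state of $\mathcal H$, with energy $\mathcal E$. From now on $\langle\cdot\rangle$ refers to $\psi$. The pure condensate shows that $\mathcal E\le M\varrho^2$. Writing $c_x^2=a_x^2-\beta^2-2\beta c_x$ then gives $\langle W\rangle\lesssim M$.

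Only the $b_x^2$ terms and $W_3$ change $n_+$. By the Cauchy-Schwarz inequality, their expectations are $O(\sqrt{M\langle W\rangle})=O(M)$. Hence

$$\langle n_+(\mathcal H-\mathcal E)n_+\rangle=\tfrac12\langle[n_+,[\mathcal H,n_+]]\rangle\lesssim M.$$

With (A3), this gives $K^{-2}\langle n_+^3\rangle\lesssim\eta M\langle n_+^2\rangle+M$. Now use $\langle n_+^3\rangle\ge\langle n_+^2\rangle^{3/2}$, $M\asymp K^dg^{-d/2}$ and $\eta^2M\lesssim K^3\sqrt g$. We conclude that

$$\frac{\langle n_+^2\rangle}M\lesssim K^4\eta^2M+K^{4/3}M^{-1/3}\lesssim K^7g^{1/6}.\tag{A4}$$

**3. The trace.** We now apply (A2) to the large cube, with $\lambda=2$ and $\gamma=K^{-2}$. Its nonzero modes have $t=\varepsilon_k/g\ge100K^{-2}$. We estimate $\operatorname{Tr}D$ by removing $\gamma$, setting $\varrho=1$, and comparing the sum with an integral.

For $t\gtrsim K^{-2}$,

$$|\alpha'(t)|=\frac{\alpha(t)}{\sqrt{t^2+2t}}\lesssim\frac K{(1+t)^2}.$$

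Since $d\le3$, we have $\sum_k(1+\varepsilon_k/g)^{-2}\lesssim K^d$. Setting $\gamma=0$ therefore changes $\operatorname{Tr}D$ by $O(K^{d-1})$.

Next, $t|\alpha'(t)|\le\alpha(t)$ implies $\varrho\,\alpha(t/\varrho)\le(1+C|\varrho-1|)\,\alpha(t)$.

Finally, $\alpha_k$ decreases in each $k_i\in[0,\pi]$. The modes with all $k_i>0$ thus contribute at most $M\eta$ to $\sum_k\alpha_k$. The remaining modes contribute $O(K^{d-1}\ln(1/g))$. Altogether,

$$\varrho\operatorname{Tr}D\le(1+C|\varrho-1|)\big(M\eta+CK^{d-1}\ln(1/g)\big).\tag{A5}$$

In particular, $\operatorname{Tr}D\lesssim M\eta$, and so $D_{xx}\lesssim\eta$.

**4. The cubic term.** Let $Y=\sum_{x,y}D_{xy}\langle\rho_x\rho_y\rangle$. Insert $b=D^{1/2}Q-Db^\dagger$ into $W_3$. The first part is bounded below by $-\sum_x\langle Q_x^\dagger Q_x\rangle-4Y$.

For the second part, use

$$\sum_{x,y}D_{xy}\,\rho_xb_y^\dagger=\sum_{x,y}D_{xy}\,b_y^\dagger\rho_x+\sum_xD_{xx}b_x^\dagger .$$

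Since $D^2\le D$ and $\sum_x\langle b_x^\dagger b_x\rangle\le3\langle n_+\rangle$, the expectation of this operator has modulus $\lesssim\langle n_+\rangle^{1/2}(Y+\eta^2M)^{1/2}$. Hence

$$\langle W_3\rangle\ge-\sum_x\langle Q_x^\dagger Q_x\rangle-\frac\gamma2\langle n_+\rangle-\frac{C_1}\gamma(Y+\eta^2M),\tag{A6}$$

with a constant $C_1\ge1$.

Split the spectrum of $D$ at $\vartheta=\gamma^2/(2C_1)$. The eigenvalues at most $\vartheta$ contribute to $Y$ at most

$$\vartheta\sum_x\langle\rho_x^2\rangle\le\vartheta\langle W+n_+\rangle .$$

The other eigenvalues have $\varepsilon_k\lesssim gK^4$, so there are $O(K^{3d})$ of them. For each corresponding eigenvector $e$,

$$\Big\|\sum_xe(x)\rho_x\psi\Big\|^2\le\|e\|_\infty^2\langle n_+^2\rangle\lesssim\frac{\langle n_+^2\rangle}M .$$

Insert (A6) into (A2). The terms involving $Q$, $\langle W\rangle$ and $\langle n_+\rangle$ have a nonnegative sum. By (A4), the remaining errors are $O(K^{18}g^{1/6})=O(1)$. Thus

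$$\mathcal E\ge M\varrho^2-\varrho\operatorname{Tr}D-C.\tag{A7}$$

**5. Summation over cubes.** Combine (A5) and (A7). The term linear in $|\varrho-1|$ is absorbed by $M(\varrho-1)^2$, at a cost $O(\eta^2M)=O(1)$. This gives

$$\mathcal E-2n+M\ge-M\eta-CK^{d-1}\ln(1/g).\tag{A8}$$

The same bound holds at the other densities. For $\varrho<1/2$ it follows from $\mathcal E\ge0$, and for $\varrho>3$ from $\mathcal E\ge M(\varrho^2-\varrho)$.

Fill the torus with disjoint cubes of side $\ell$, and discard all bonds not inside a cube. This can only lower the energy. There are $O(\ell L^{d-1})$ leftover sites, and on each of them $n_x(n_x-1)-2n_x+1\ge-1$. Summing (A8) and using $N=V$, we arrive at

$$\liminf_{L\to\infty}\frac{2E_{gs}}{gV}\ge1-\eta-Cg^{d/2}K^{-1}\ln(1/g).$$

Since $K^{-1}\ln(1/g)\lesssim g^{1/110}$, this proves (23). ∎
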